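\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nonumtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal exponents for large values of the additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved that if the additive energy of a set $A$ exceeds that of the $(d+1)$-dimensional ball by $\epsilon$, then a piece of $A$ is dense in a progression of rank $d$. We make the density independent of $\epsilon$ and the size of the piece polynomial in $\epsilon$. For every $d$, the best possible size is determined up to constants by a lattice point problem for ellipsoids. It is $\epsilon^{2/5}|A|$ for $d=1$ and $\epsilon^{1/4}|A|$ for $d\geq 6$, and we find the optimal exponent for all $d\neq 3,4$. In Shao's general theorem on $k$ sets we obtain the exponent $(d+1)/(d+2)$, which is optimal for $k=3$ and every $d$.
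\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite subset of a torsion-free abelian group $G$. Its normalized \emph{additive energy} is
\[ e(A)=|A|^{-3}\,\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}. \]
A \emph{progression of rank $r$} is the image of a box in $\Z^r$ under an affine map to $G$. It is \emph{proper} if the map is injective on the box. By the theorems of Balog--Szemer\'edi--Gowers and Freiman (see \cite{TV}), a set of large energy has a large piece that is dense in a progression of bounded rank.

Shao \cite{Sh} found the exact threshold for each rank. Let $e_n$ be the normalized energy of a ball in $\R^n$, defined with Lebesgue measure in place of counting measure. He showed that if $e(A)\geq e_{d+1}+\epsilon$, then some $A'\subset A$ with $|A'|\geq c(d,\epsilon)|A|$ lies in a proper progression of rank at most $d$ and size at most $C(d,\epsilon)|A'|$. He did not compute the constants, but remarked that his argument should give exponential dependence on $\epsilon$.

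For sets of small doubling, Green and Tao \cite{GT} obtained polynomial dependence on the distance to the corresponding threshold. The structure of such sets has since been studied closely \cite{HK,HST}. There are also strong quantitative inverse theorems that do not aim at the optimal rank \cite{Sa,GGMT}. These results do not locate the threshold $e_{d+1}$, since passing from energy to doubling loses constant factors. We know of no earlier polynomial bound in Shao's theorem.

We prove that $C(d,\epsilon)$ need not depend on $\epsilon$, and we determine the best $c(d,\epsilon)$ in terms of a lattice point problem. Estimating the latter gives the following.

\begin{nonumtheorem}[Theorem \ref{thm:energy}, simplified version]
Let $d\geq1$ and suppose that $e(A)\geq e_{d+1}+\epsilon$ with $\epsilon>0$. Then some $A'\subset A$ lies in a proper progression of rank at most $d$ and size $O_d(|A'|)$, where
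\[ \frac{|A'|}{|A|}\gg_d\begin{cases}
\epsilon^{2/5}, & d=1,\\
(\epsilon/\log(2/\epsilon))^{1/3}, & d=2,\\
\epsilon^{3/10+o(1)}, & d=3,\\
\epsilon^{3/11}, & d=4,\\
(\epsilon/\log(2/\epsilon))^{1/4}, & d=5,\\
\epsilon^{1/4}, & d\geq6.
\end{cases} \]
Conversely, for every small $\epsilon$ there is a set $A\subset\Z^{d+1}$ with $e(A)\geq e_{d+1}+\epsilon$ that has only $O_d(\epsilon^{\max(2/(d+4),1/4)}|A|)$ points in any progression of rank at most $d$.
\end{nonumtheorem}

The bound is thus sharp up to a constant for $d=1$ and $d\geq6$, and up to a logarithm for $d=2,5$. For $d=3,4$ we do not determine the exponent; see Section \ref{sec:connection}. Our proofs use compactness, and we make no claim about the dependence of the constants on $d$.

\section{Statement of results}

Throughout, $d\geq1$, $n=d+1$ and $k\geq3$. Implied constants may depend on $d$ and $k$. For finite sets $A_i\subset G$, or sets $A_i\subset\R^h$ of finite measure, put
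\[ E_k(A_1,\dots,A_k)=1_{A_1}*\dots*1_{A_k}(0). \]
Let $F_h(v_1,\dots,v_k)$ be the value of $E_k$ on the centered balls in $\R^h$ of volumes $v_1,\dots,v_k$. Thus $e_h=F_h(1,1,1,1)$. For finite sets $A_i\subset G$ we write
\[ X=A_1\cup\dots\cup A_k,\qquad D=E_k(A_1,\dots,A_k)-F_n(|A_1|,\dots,|A_k|). \]
The general form of Shao's result is as follows.

\begin{theorem}[{Shao \cite[Theorem 2.1]{Sh}}]\label{thm:shao}
If $D\geq\epsilon|X|^{k-1}>0$, then there is a proper progression $Q$ of rank at most $d$ with $|Q|\ll_\epsilon|X|$ and $|Q\cap X|\gg_\epsilon|X|$.
\end{theorem}

Our first theorem has the same hypothesis.

\begin{theorem}\label{thm:general}
If $D\geq\epsilon|X|^{k-1}>0$, then there is a proper progression $Q$ of rank at most $d$ with
\[ |Q|\ll|Q\cap X|\qquad\text{and}\qquad |Q\cap X|\gg\epsilon^{(d+1)/(d+2)}|X|. \]
For $k\geq4$ the exponent may be replaced by $1/2$.
\end{theorem}

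To test the exponent, take $A_1=\dots=A_{k-2}=\{0\}$, and let $A_{k-1}=-A_k$ be the standard basis of $\Z^N$. Then $D=N-F_n(1,\dots,1,N,N)\gg N^{1-1/n}$, so we may take $\epsilon\asymp N^{-(k-2+1/n)}$. A progression of rank $d$ contains $O(1)$ points of $X$. Hence the exponent is optimal for $k=3$. We do not claim that $1/2$ is optimal for $k\geq4$.

For the additive energy we can be more precise. Let $B$ be the closed unit ball in $\R^n$. Given a translate $\cL$ of a lattice $\Lambda\subset\R^n$, let $\mu$ be counting measure on $\cL$ multiplied by the covolume of $\Lambda$. Put $d\sigma=d\mu-dx$ and
\[ P_j(u)=\int_{|x|^2\leq u}(u-|x|^2)^j\,d\sigma(x),\qquad \cR(\delta)=\sup_{\cL}P_1(1). \]
The supremum is over all $\cL$ of covering radius at most $\delta$.

\begin{theorem}\label{thm:energy}
There is a constant $C=C(d)$ with the following properties.
\begin{enumerate}
\item If $A\subset G$ and $e(A)>e_n$, then there is a proper progression $Q$ of rank at most $d$ with $|Q|\leq C|Q\cap A|$ and
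\[ e(A)-e_n\leq C\,\cR\bigl(C|Q\cap A|/|A|\bigr). \]
\item For every small $\delta>0$ there is a set $A\subset\Z^n$ with $e(A)-e_n\geq\cR(\delta)/C$ that has at most $C\delta|A|$ points in any progression of rank at most $d$.
\end{enumerate}
\end{theorem}

The simplified version follows from this and the next proposition. From now on
\[ \gamma=\min\bigl((n+3)/2,\,4\bigr). \]

\begin{proposition}\label{prop:R}
For $0<\delta\leq1/2$ we have $\cR(\delta)\gg\delta^\gamma$. Up to a constant factor, $\cR(\delta)$ is at most
\[ \begin{array}{c|c|c|c|c|c}
n=2&n=3&n=4&n=5&n=6&n\geq7\\ \hline
\delta^{5/2}&\delta^3\log(1/\delta)&\delta^{10/3-o(1)}&\delta^{11/3}&\delta^4\log(1/\delta)&\delta^4
\end{array} \]
\end{proposition}

\subsection{Outline of the proofs}

For dense subsets of a box with $n$ sides of length at least $L$, we show that $D\ll L^{-2}|X|^{k-1}$. The main task in Theorem \ref{thm:general} is to reach this situation with constants independent of $\epsilon$. We pass to subsets of the $A_i$ that maximize $D$, and prove that their union has bounded doubling unless the conclusion already holds. When only two of the sets are large, this is an isoperimetric problem.

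For Theorem \ref{thm:energy}, we show that a set with $e(A)\geq e_n$ and no large piece of rank $d$ is close to the set of lattice points in an ellipsoid. We then expand the energy around the ellipsoid. The linear term is a multiple of $P_1(1)$, and changes of shape are controlled by a spectral gap. This step adapts to lattices the second variation method of Christ \cite{Ch1,Ch2}.

Several arguments concern sequences of sets. We suppress the index, use $O(\cdot)$ and $o(\cdot)$ with respect to it, and pass to subsequences freely.

\subsection{Connection with the lattice point problem}\label{sec:connection}

The quantities $P_j$ are the Riesz means of the lattice point remainder for ellipsoids, studied by Landau and Jarn\'ik \cite{Ja}. We need bounds that are uniform in the lattice. We derive them from Landau's method and from the theta series method of G\"otze \cite{Go}, in the form given in \cite{BGHM}.

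We expect that $\cR(\delta)=\delta^{\gamma+o(1)}$ also for $n=4,5$. By Theorem \ref{thm:energy}, this is equivalent to the exponents $2/7$ for $d=3$ and $1/4$ for $d=4$. The first of these would already imply
\[ \sum_{l\leq x}r_4(l)(x-l)\leq\frac{\pi^2}{6}x^3+x^{5/4+o(1)}, \]
where $r_4(l)$ counts representations as a sum of four squares. As far as we know, this is open.

\subsection{Application to the carries problem}

Theorem \ref{thm:general} gives a rate in Shao's bound for carries \cite[Corollary 2.4]{Sh}.

\begin{corollary}
If $A$ is a set of coset representatives for $(b\Z)^n$ in $\Z^n$, then $E_3(A,A,-A)/|A|^2\leq F_n(1,1,1)+O(b^{-1-1/n})$.
\end{corollary}

\begin{proof}
A progression of rank $n-1$ meets at most $b^{n-1}$ cosets, so it contains at most $2|A|/b$ points of $A\cup(-A)$. Apply Theorem \ref{thm:general}.
\end{proof}

\section{Large additive energy in $\R^n$}

The rearrangement inequality of Riesz, Sobolev and Brascamp--Lieb--Luttinger \cite{BLL} states that
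\begin{equation}\label{eq:BLL}
E_k(C_1,\dots,C_k)\leq F_h(\vol C_1,\dots,\vol C_k)\qquad(C_i\subset\R^h).
\end{equation}
Combined with H\"older's inequality for the Fourier transforms, it gives
\begin{equation}\label{eq:holder}
E_4(C_1,C_2,-C_3,-C_4)\leq e_n\prod_i(\vol C_i)^{3/4}\qquad(C_i\subset\R^n).
\end{equation}
We also need a special case of \cite[Theorem 2.1]{CO}.

\begin{theorem}[Christ--O'Neill]\label{thm:CO}
Suppose that $C_1,\dots,C_4\subset\R^n$ have volumes $(1+o(1))v$ and that $E_4(C_1,C_2,-C_3,-C_4)\geq(e_n-o(1))v^3$. Then there is an ellipsoid of volume $v$ such that each $C_i$ differs from a translate of it by a set of measure $o(v)$.
\end{theorem}

\subsection{Properties of $F_n$}

Call $v\in(0,\infty)^k$ \emph{admissible} if each $v_i^{1/n}$ is at most the sum of the others.

\begin{lemma}\label{lem:F}
The function $F_n^{1/(k-1)}$ is superadditive on $[0,\infty)^k$. If $v$ is admissible, then $F_n(w)<F_n(v)$ whenever $0\leq w\leq v$ and $w\neq v$, and moreover $F_{n+1}(v)<F_n(v)$.
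\end{lemma}

\begin{proof}
By the Brunn--Minkowski inequality, $F_n^{1/(n(k-1))}$ is concave in the radii of the balls. It is nondecreasing in them, so it is also concave in $v$. Hence $\{F_n\geq1\}$ is convex. Superadditivity follows because $F_n^{1/(k-1)}$ is homogeneous of degree one.

If $v$ is admissible, the convolution of any $k-1$ of the balls is positive in the interior of the remaining one. This gives the second claim.

For the last claim, take balls of volumes $v_i$ in $\R^n\times\R$. Rescale the two factors, preserving volume, so that the largest of the resulting ellipsoids $\cE_i$ has height $1$. Regard the $\cE_i$ as subsets of $\R^n\times\R/\Z$, and let $C_i=\{x\in\R^n:(x,Mx_1)\in\cE_i\}$. As $M\to\infty$, the Riemann--Lebesgue lemma gives $\vol C_i\to v_i$ and
\[ E_k(C_1,\dots,C_k)\to\sum_{j\in\Z}1_{\cE_1}*\dots*1_{\cE_k}(0,j), \]
the convolution being in $\R^{n+1}$. By \eqref{eq:BLL} this sum is at most $F_n(v)$. The term $j=0$ is $F_{n+1}(v)$. Admissibility makes each $v_i^{1/(n+1)}$ strictly less than the sum of the others. So the half-heights of the $\cE_i$ sum to more than $1$, and the term $j=1$ is positive.
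\end{proof}

\subsection{The second variation}

Put $b=\widehat{1_B}$, $L=1_B*1_B$ and $K=L*1_B$. Recall that $b(\xi)\ll(1+|\xi|)^{-(n+1)/2}$. Hence $K$ is $C^2$ and its third derivatives lie in $L^2(\R^n)$. It is radial and nonincreasing. Let $K_1$ be its value on the unit sphere, and $-\kappa$ its radial derivative there. For a unit vector $x$, the divergence theorem gives
\begin{equation}\label{eq:kappa}
\kappa=\int_{S^{n-1}}L(x-\omega)\,x\cdot\omega\,d\omega>0 .
\end{equation}
The following spectral gap underlies Christ's stability theorem in \cite{Ch1}. We give a direct proof.

\begin{lemma}\label{lem:gap}
If a real function $\Phi\neq0$ in $L^2(S^{n-1})$ is orthogonal to the spherical harmonics of degree at most $2$, then
\[ \iint L(\omega-\omega')\Phi(\omega)\Phi(\omega')\,d\omega\,d\omega'<\frac\kappa3\|\Phi\|_2^2 . \]
\end{lemma}

\begin{proof}
Let $\kappa p_m$ be the eigenvalue of this form on harmonics of degree $m+1$. By \eqref{eq:kappa}, $p_0=1$. As a function of $t=\omega\cdot\omega'$, the kernel has derivative proportional to $(1+t)^{(n-1)/2}(1-t)^{-1/2}$. The Funk--Hecke formula, integrated by parts using Rodrigues' formula, therefore gives
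\[ p_m=c\int_{-1}^1G_m(t)w(t)\,dt,\qquad w(t)=(1+t)^{n-1}(1-t)^{n/2-1}. \]
Here $c$ depends only on $n$, and $G_m$ is the Gegenbauer polynomial of parameter $n/2$ with $G_m(1)=1$. We have
\begin{gather*}
((1-t^2)w)'=\tfrac n2(1-3t)w,\qquad (1-t^2)G_m'=m(G_{m-1}-tG_m),\\
(2m+n)tG_m=(m+n)G_{m+1}+mG_{m-1}.
\end{gather*}
Substituting these into $\int((1-t^2)wG_m)'\,dt=0$ yields
\[ (m+n)(2m+3n)p_{m+1}=n(2m+n)p_m+m(2m-n)p_{m-1}. \]
Thus $p_1=1/3$ and $p_2=(n^2-n+6)/(3(n+1)(3n+2))\in(0,1/3)$. The coefficient on the left exceeds the sum of the absolute values of the coefficients on the right. By induction, $|p_m|<1/3$ for all $m\geq2$.
\end{proof}

\section{Large additive energy in lattices}

\subsection{Subsets of a box}

The next result replaces the first-order error in \cite[Proposition 2.2]{Sh} by a second-order one.

\begin{proposition}\label{prop:box}
Let $P=I_1\times\dots\times I_h$, where each $I_j$ is a finite subset of a torsion-free abelian group. For $A_1,\dots,A_k\subset P$,
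\[ E_k(A_1,\dots,A_k)\leq F_h(|A_1|,\dots,|A_k|)+O\Bigl(|P|^{k-1}\sum_j|I_j|^{-2}\Bigr). \]
\end{proposition}

\begin{proof}
First let $h=1$, and order the group. The solutions of $a_1+\dots+a_k=0$ form an antichain in the product of the chains $A_i$. By \cite{BTK}, no antichain is larger than the largest level. So $E_k\leq R(s)$ for some $s$, where $R$ is the convolution of the integer intervals $[1,|A_i|]$ (compare \cite{Lev}).

Placing one difference on each of two factors shows that the second differences of $R$ are at most $4|P|^{k-3}$ in absolute value. Now thicken each interval by $[-\frac12,\frac12]$. The convolution of the resulting real intervals at $s$ is $\sum_{|j|\leq k}c_jR(s+j)$, where $c_j=c_{-j}\geq0$ and $\sum c_j=1$. This equals $R(s)+O(|P|^{k-3})$, and it is at most $F_1(|A_1|,\dots,|A_k|)$.

For general $h$, treat the coordinates in turn. At step $j$, replace each fiber in the $j$th coordinate by the centered real interval whose length is the size of the fiber. This preserves the measures of the sets and keeps them in a product set of measure $|P|$. Now $E_k$ is the integral of the fiberwise $E_k$ over the tuples of base points with sum zero. These tuples have measure at most $(|P|/|I_j|)^{k-1}$. So $E_k$ decreases by at most $O(|P|^{k-1}|I_j|^{-2})$. After $h$ steps, apply \eqref{eq:BLL}.
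\end{proof}

\subsection{Lattice points in thin shells}

Let $\cL$ have covering radius at most $\delta\leq1/2$. Let $\Omega$ be the Voronoi cell at $0$ of the dual lattice $\Lambda^*$. Every nonzero $\xi\in\Lambda^*$ satisfies $|\xi|\geq1/(2\delta)$, and $|\zeta+\xi|\geq|\xi|/2$ for $\zeta\in\Omega$. In particular, $\Omega$ contains the ball of radius $1/(4\delta)$, and $\Lambda^*$ has $O(R^n)$ nonzero points of length at most $R/\delta$.

By reduction theory, $\Lambda$ has a basis $g_1,\dots,g_n$ with
\begin{equation}\label{eq:basis}
|g_i|\ll\delta,\qquad \Bigl|\sum m_ig_i\Bigr|\asymp\max_i|m_ig_i|\quad(m_i\in\R).
\end{equation}
Suitable multiples of the $g_i$ span a sublattice $\Lambda'$ whose covering radius and shortest vector are both $\asymp\delta$.

For a unimodular lattice $\Gamma\subset\R^n\times\R^n$, let $\alpha(\Gamma)\geq1$ be the largest reciprocal covolume of a sublattice of any rank. Standard geometry of numbers gives $\sum_{v\in\Gamma}e^{-\pi|v|^2/2}\ll\alpha(\Gamma)$. Let $SL_2(\R)$ act on $\R^n\times\R^n$ by scalar blocks. We use the following theorem of Buterus, G\"otze, Hille and Margulis \cite[Theorem 5.12]{BGHM}: if $\beta n>2$, then
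\begin{equation}\label{eq:BGHM}
\int_{SO(2)}\alpha(g\varrho\Gamma)^\beta\,d\varrho\ll_\beta\|g\|^{\beta n-2}\alpha(\Gamma)^\beta\qquad(g\in SL_2(\R)).
\end{equation}

\begin{lemma}\label{lem:shell}
Fix $\Psi\in C_c^\infty(\R)$ and $p>0$ with $p\geq n/2-2$. Let $1/2\leq u\leq2$, $\zeta\in\Omega$, $T\geq1/4$ and $M=\delta T$. Then
\[ \int\Psi(T(u-|x|^2))e^{-2\pi i\zeta\cdot x}\,d\sigma\ll
\begin{cases}\delta^{\frac{n+1}2}M^3,&M\leq1,\\
\min\bigl(\delta^{\frac{n+1}2}M^{\frac{n-1}2},\ \delta^{\frac n2}M^p\bigr),&M\geq1.\end{cases} \]
\end{lemma}

\begin{proof}
Let $w(x)=\Psi(T(u-|x|^2))$. The function $\Delta^jw$ is radial and is $O_j(T^{2j})$. It is supported on a bounded set of radii of measure $O(1/T)$. The decay of the Fourier transform of the sphere gives
\[ \hat w(\xi)\ll_jT^{-1}|\xi|^{-(n-1)/2}(1+|\xi|/T)^{-2j}. \]
By Poisson summation, the integral is bounded by $\sum_{\xi\in\Lambda^*\setminus0}|\hat w(\zeta+\xi)|$. Summing over dyadic ranges of $|\xi|$ proves the two bounds that do not involve $p$.

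For the remaining bound, put
\[ \Theta(\tau)=\int e^{-\pi(1+i\tau)|x|^2-2\pi i\zeta\cdot x}\,d\sigma. \]
Fourier inversion applied to $y\mapsto e^{\pi y}\Psi(T(u-y))$ bounds our integral by $O_j(T^{-1}\int(1+|\tau|/T)^{-j}|\Theta(\tau)|\,d\tau)$. It therefore suffices to prove
\begin{equation}\label{eq:mean}
\frac1T\int_{-T}^T|\Theta(\tau)|\,d\tau\ll\delta^{n/2}(\delta T)^p\qquad\text{for all }T\geq1/\delta.
\end{equation}
For $|\tau|\leq1/\delta$, Poisson summation gives
\[ |\Theta(\tau)|\leq(1+\tau^2)^{-n/4}\sum_{\xi\neq0}e^{-\pi|\zeta+\xi|^2/(1+\tau^2)}\ll\delta^{n/2}. \]

Let $|\tau|\geq1/\delta$. The measure $dx$ contributes at most $\delta^{n/2}$ to $\Theta$. The measure $\mu$ is an average of the corresponding measures for translates of $\Lambda'$. For each of these, expand the squared modulus of the theta sum, fix the difference $h$ of the two variables, and apply Poisson summation to their midpoint. The squared modulus is then
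\[ \ll\delta^n\sum_{h\in\Lambda',\ \xi\in\Lambda'^*}e^{-\pi(|h|^2+|\xi+\tau h|^2)/2}\ll\delta^n\alpha(U_\tau\Gamma), \]
where $\Gamma=\Lambda'\times\Lambda'^*$ and $U_\tau(x,y)=(x,y+\tau x)$. Thus $\Theta(\tau)\ll\delta^{n/2}\alpha(U_\tau\Gamma)^{1/2}$.

Fix $|\tau_0|\geq1/\delta$. Put $m=\min(\delta|\tau_0|,1/\delta)$ and $g=\operatorname{diag}(m,1/m)$. We claim that every nonzero vector $(mh,(\xi+\tau_0h)/m)$ of $\Gamma_0=gU_{\tau_0}\Gamma$ has length $\gg1$. This is clear if $h=0$. Suppose that $0<|mh|\leq c$ for a small constant $c$. Since $|h|\gg\delta$, we must have $m=\delta|\tau_0|$, and then $m\ll|\tau_0h|\leq c/\delta$. It follows that $|\xi+\tau_0h|\geq|\tau_0h|\gg m$. This proves the claim, so $\alpha(\Gamma_0)\ll1$.

For $|s|\leq1$ we have $U_{\tau_0+m^2s}\Gamma=g^{-1}U_s\Gamma_0$. Write $U_s=V_s\varrho_s$, where $V_s$ is upper triangular and $\varrho_s$ is the rotation by $\arctan s$. The matrices $g^{-1}V_sg$ are bounded. So \eqref{eq:BGHM}, with $\beta=(p+2)/n\geq1/2$, gives
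\[ \int_{-1}^1\alpha(U_{\tau_0+m^2s}\Gamma)^{1/2}\,ds\ll\int_{SO(2)}\alpha(g^{-1}\varrho\Gamma_0)^\beta\,d\varrho\ll(\delta|\tau_0|)^p. \]
Since $m^2\leq|\tau_0|$, covering each dyadic range of $\tau$ by such intervals proves \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lem:count}
Uniformly for $1/2\leq u\leq2$ and $\zeta\in\Omega$,
\begin{equation}\label{eq:P0}
\int_{|x|^2\leq u}e^{-2\pi i\zeta\cdot x}\,d\sigma\ll\delta^{\gamma/2},\qquad P_2(u)=o(\delta^\gamma)\quad(\delta\to0).
\end{equation}
Moreover $|P_1(u)|$ satisfies the upper bounds in Proposition \ref{prop:R}.
\end{lemma}

\begin{proof}
Choose a nonnegative $\chi\in C_c^\infty(1/2,2)$ with $\sum_{T\in2^{\Z}}\chi(Ty)=1$ for $y>0$. Insert this into $P_j(u)$, for $j=0,1,2$, with $y=u-|x|^2$. Apply Lemma \ref{lem:shell} to the terms with $T\leq T_0$, where $T_0$ is a power of two. The rest of the integrand is $O(T_0^{-j})$ and is supported on $0\leq y\leq2/T_0$, so it can be majorized by one more smooth bump. If $I(T)$ denotes the bound in the lemma, we obtain
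\[ P_j(u)\ll\sum_{1/4\leq T\leq T_0}T^{-j}I(T)+T_0^{-j-1}. \]
The same bound holds with the factor $e^{-2\pi i\zeta\cdot x}$ inserted.

Taking $T_0\asymp\delta^{-2n/(n+1)}$ gives
\[ P_j(u)\ll\delta^{j+(n+1)/2}+\delta^{2n(j+1)/(n+1)}, \]
with an extra factor $\log(1/\delta)$ if $n=2j+1$. This settles $j=2$ for all $n$, and $j=0,1$ for $n\leq3$.

For $n\geq4$ take $T_0\asymp\delta^{-2}$. Let $p=n/2-2$ if $n\geq5$, and let $p$ be small if $n=4$. For $j=0$ the bound is $O(\delta^{n/2-p}+\delta^2)=O(\delta^{\gamma/2})$. For $j=1$ it is
\[ \ll\delta^\gamma+\sum_{\substack{1\leq M\ll1/\delta\\ M\text{ dyadic}}}\min\bigl(\delta^{(n+3)/2}M^{(n-3)/2},\ \delta^{n/2+1}M^{p-1}\bigr). \]
For $n\geq6$ use the second entry of the minimum. For $n=4,5$ split the sum at $M=\delta^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Only the lower bound remains, and we may assume that $\delta$ is small. Take $\Lambda=R^{-1}\Z^n$ with $n/\delta\leq R\leq n/\delta+1$.

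As a function of the translation of $\Lambda$, the quantity $P_1(1)$ has mean zero. Its supremum is therefore at least the modulus of each of its Fourier coefficients. One of these is $\pi^{-1}R^{-n/2-1}J_{n/2+1}(2\pi R)$, where $J_{n/2+1}$ is the Bessel function. For a suitable $R$ this gives $\cR(\delta)\gg\delta^{(n+3)/2}$.

Now let $n\geq5$ and $\cL=\Lambda$. Between consecutive multiples of $R^{-2}$ in $[1,2]$ we have $P_1''(u)\leq-c$. Hence $\int_1^2|P_1|\gg\delta^4$. But $\int_1^2P_1=(P_2(2)-P_2(1))/2=o(\delta^4)$. So $P_1(u)\gg\delta^4$ for some $u\in[1,2]$. Dilating by $u^{-1/2}$ gives $\cR(\delta)\gg\delta^4$.
\end{proof}

\subsection{Sets close to a ball}

For finite $A\subset\cL$, let $\nu=1_A\mu$ and $z=\hat\nu-b$. Put
\[ J=\int_\Omega\bigl(|b+z|^4-b^4-4b^3\re z\bigr),\qquad H=\int_{A\triangle B}|K-K_1|\,d\mu. \]
Both are nonnegative, the first by convexity.

\begin{lemma}\label{lem:expand}
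If $\mu(A)=\vol B$, then as $\delta\to0$,
\[ (e(A)-e_n)(\vol B)^3=2\kappa P_1(1)+J-4H+o(\delta^\gamma). \]
\end{lemma}

\begin{proof}
By orthogonality, the left side is
\[ \int_\Omega|\hat\nu|^4-\int_{\R^n}b^4=J+4\int_{\R^n}b^3\re z+O\Bigl(\int_{\R^n\setminus\Omega}(b^4+|b|^3|\hat\nu|)\Bigr). \]
We have $\int_{\R^n\setminus\Omega}b^4\ll\delta^{n+2}$. Since $|\hat\nu|$ is $\Lambda^*$-periodic and $\int_\Omega|\hat\nu|^2=\mu(A)$, we also have $\int_{\R^n\setminus\Omega}b^2|\hat\nu|^2\ll\delta^{n+1}$. By Cauchy--Schwarz, the error is $O(\delta^{n+3/2})=o(\delta^\gamma)$. Next, since $\mu(A)=\vol B$,
\[ \int b^3\re z=\int_A(K-K_1)\,d\mu-\int_B(K-K_1)\,dx=\int_B(K-K_1)\,d\sigma-H. \]

Let $\chi$ be smooth and radial, equal to $1$ for $|x|^2\leq1/2$ and to $0$ for $|x|^2\geq3/4$. The Fourier transform of $(K-K_1)\chi$ is $O(|\xi|^{-3(n+1)/2})$, so its $\sigma$-integral is $O(\delta^{3(n+1)/2})$. Write $(K-K_1)(1-\chi)=f(|x|^2)$. Then $f(1)=0$, $f'(1)=-\kappa/2$, $f$ vanishes on $[0,1/2]$, and $f'''\in L^2[0,1]$. Taylor's formula at $1$ gives
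\[ \int_Bf(|x|^2)\,d\sigma=\frac\kappa2P_1(1)+\frac{f''(1)}2P_2(1)-\frac12\int_{1/2}^1f'''(u)P_2(u)\,du. \]
The last two terms are $o(\delta^\gamma)$ by \eqref{eq:P0}.
\end{proof}

Call $A\subset\cL$ \emph{balanced} if $\int_AY\,d\mu=\int_BY\,dx$ for all harmonic polynomials $Y$ of degree at most $2$. Equivalently, $\mu(A)=\vol B$, the barycenter of $A$ is $0$, and its covariance matrix is scalar.

\begin{proposition}\label{prop:local}
Consider a sequence of balanced sets $A\subset\cL\cap4B$ with $\delta\to0$ and $s=\mu(A\triangle B)\to0$. Along a subsequence, $e(A)\leq e_n+O(\cR(\delta))$.
\end{proposition}

\begin{proof}
Since $\cR(\delta)\gg\delta^\gamma$, it suffices to show that $J-4H\leq O(\delta^\gamma)$ along a subsequence. Let $f=(1_A-1_B)\mu$, a signed measure of total variation $s$. By \eqref{eq:P0}, $z=\hat f+O(\delta^{\gamma/2})$ on $\Omega$. In particular $1_\Omega\hat\nu\to b$ pointwise. These two functions have the same $L^2$ norm, so $\|z\|_{L^2(\Omega)}\to0$. Expanding the fourth power gives
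\begin{equation}\label{eq:J}
J\leq\int_\Omega\bigl(6b^2|z|^2+4|b||z|^3+|z|^4\bigr)=6\int_\Omega b^2|z|^2+o(s^2+\delta^\gamma).
\end{equation}
So $J\ll s^2+\delta^\gamma$. It remains to exclude the case where $\delta^{\gamma/2}=o(s)$ and $4H\leq J$.

For each fixed $\chi\in C_c^\infty(\R^n)$, Fourier inversion and \eqref{eq:P0} give
\begin{equation}\label{eq:equi}
\int_{|x|^2\leq u}\chi\,d\sigma\ll_\chi\delta^{\gamma/2}=o(s)\qquad(1/2\leq u\leq2).
\end{equation}
Here the frequencies outside $\Omega$ are negligible because $\hat\chi$ decays rapidly. Use the coordinates $x=(1+st)\omega$ with $\omega\in S^{n-1}$. By \eqref{eq:equi}, $\mu/s$ converges vaguely to $d\omega\,dt$.

On $4B$ we have $|K-K_1|\gg||x|-1|$, and $H\ll s^2$. Hence $|t|$ has bounded mean under the probability measures $|f|/s$, which are therefore tight. Along a subsequence, the positive and negative parts of $f/s$ converge weakly to measures $\varphi_\pm\,d\omega\,dt$ of total mass one. Here $0\leq\varphi_\pm\leq1$, and $\varphi_\pm$ is supported on $\pm t\geq0$. Put $\Phi_\pm=\int\varphi_\pm\,dt$ and $\Phi=\Phi_+-\Phi_-$. Since $\varphi_\pm\leq1$,
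\[ \liminf\frac{4H}{s^2}\geq4\kappa\iint|t|(\varphi_++\varphi_-)\,d\omega\,dt\geq2\kappa\int(\Phi_+^2+\Phi_-^2)\,d\omega>0. \]
The functions $1_\Omega z/s$ are bounded and converge pointwise to the Fourier transform of $\Phi\,d\omega$. So \eqref{eq:J} gives
\[ \limsup\frac J{s^2}\leq6\iint L(\omega-\omega')\Phi(\omega)\Phi(\omega')\,d\omega\,d\omega'. \]
Thus $\Phi$ is a nonzero element of $L^2$, and the last double integral is at least $\frac\kappa3\|\Phi\|_2^2$.

Since $A$ is balanced, \eqref{eq:equi} gives $\int Y\,df=-\int_BY\,d\sigma=o(s)$ for harmonic $Y$ of degree at most $2$. So $\Phi$ is orthogonal to all such $Y$. This contradicts Lemma \ref{lem:gap}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}

We prove the following statement, which implies the theorem at once.

\begin{proposition}\label{prop:main}
There is a constant $C=C(k,d)$ with the following property. If $D>0$ and $N=\max|A_i|$, then there is a proper progression $Q$ of rank at most $d$ for which $m=|Q\cap X|$ satisfies
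\[ |Q|\leq Cm,\qquad D\leq C\bigl(m^2N^{k-3}+m^{k-2+1/n}N^{1-1/n}\bigr). \]
\end{proposition}

\subsection{Tools from additive combinatorics}

We write $jS$ for the $j$-fold sumset of $S$. Besides the Pl\"unnecke--Ruzsa inequalities, we use four known facts about finite subsets of a torsion-free abelian group.

\begin{enumerate}
\item[(T1)] (Freiman's theorem; see \cite[Section 5.2]{Sh}.) Fix $h$. If $|Y+Y|\ll|Y|$, then $Y\subset\phi(P)$, where $P\subset\Z^r$ is a centered box with $r\ll1$ and $|P|\ll|Y|$, and $\phi:\Z^r\to G$ is a homomorphism that is injective on $hP$.
\item[(T2)] (\cite[Theorem 3.40]{TV}.) A progression $P$ of rank $r$ lies in a proper progression of rank at most $r$ and size $O_r(|P|)$.
\item[(T3)] (Nguyen--Vu \cite[Theorem 3.2]{NV}.) If $0\in S$, $j\geq2$ and $|jS|\leq j^n|S|$, then $S$ lies in a proper progression of rank $r\ll1$ and size $O(j^{-r}|jS|)$.
\item[(T4)] (Green--Sisask \cite[Proposition 3.2]{GS}, in the form derived in \cite[Section 5.3]{Sh}.) For each $\eta>0$ there are $O_\eta(1)$ disjoint sets $X_j\subset X$ with $|X_j+X_j|\ll_\eta|X|$ and
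\[ E_k(A_1,\dots,A_k)\leq\sum_jE_k(A_1\cap X_j,\dots,A_k\cap X_j)+\eta|X|^{k-1}. \]
\end{enumerate}

Call a sequence of sets $X$ of size $\asymp N$ \emph{diffuse} if $|Q\cap X|=o(N)$ for every sequence of proper progressions $Q$ of rank at most $d$ and size $O(N)$. If the $A_i$ are subsets of translates of a diffuse set, then Theorem \ref{thm:shao} gives
\begin{equation}\label{eq:diffuse}
E_k(A_1,\dots,A_k)\leq F_n(|A_1|,\dots,|A_k|)+o(N^{k-1}).
\end{equation}

\begin{lemma}\label{lem:conc}
Suppose that $X$ is diffuse, that $|A_i|/N\to w_i$ with $w$ admissible, and that $E_k(A_1,\dots,A_k)\geq(F_n(w)-o(1))N^{k-1}$. Let $\eta>0$. Along a subsequence there is a set $Y\subset X$ with $|X\setminus Y|\leq\eta N$ and $|Y+Y|\ll_{\eta,w}N$.
\end{lemma}

\begin{proof}
Apply (T4) with a small parameter $\eta'$. We may assume that $|A_i\cap X_j|/N\to w_i^{(j)}$. By \eqref{eq:diffuse} and superadditivity,
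\[ F_n(w)-O(\eta')\leq\sum_jF_n(w^{(j)})\leq F_n(w)^{\frac1{k-1}}\max_jF_n(w^{(j)})^{\frac{k-2}{k-1}}. \]
By the strict monotonicity in Lemma \ref{lem:F} and compactness, some $w^{(j)}$ is within $\eta/2k$ of $w$ once $\eta'$ is small enough. Take $Y=X_j$.
\end{proof}

\subsection{The small doubling case}

\begin{lemma}\label{lem:doubling}
Let $N=\max|A_i|$, and suppose that $X\subset Y$ with $|Y+Y|\ll N$. Suppose also that for some $3\leq k'\leq k$ there are sets $C_i\subset Y$ with
\[ E_{k'}(C_1,\dots,C_{k'})-F_{n+1}(|C_1|,\dots,|C_{k'}|)\gg N^{k'-1}. \]
Then the conclusion of Proposition \ref{prop:main} holds, with $C$ depending only on $k$, $d$ and the implied constants.
\end{lemma}

\begin{proof}
Apply (T1) with $h=k$. The counts $E_k$ and $E_{k'}$ are unchanged by lifting to $P$. Let $L_1\geq\dots\geq L_r$ be the side lengths of $P$, adding sides of length $1$ so that $r>n$. Apply Proposition \ref{prop:box} to the $C_i$, with coordinates $n+1,\dots,r$ grouped into one factor. This gives $L_{n+1}\ll1$. Applying it to the $A_i$, with coordinates $n,\dots,r$ grouped together, gives $D\ll N^{k-1}L_n^{-2}$.

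The box $P$ splits into $L_n\cdots L_r\asymp L_n$ boxes of rank $d$, each of size $\asymp N/L_n$. The image of one of them contains $\gg N/L_n$ points of $X$.
\end{proof}

\subsection{Passing to a maximizing tuple}

Suppose that Proposition \ref{prop:main} is false, and take a sequence of counterexamples with $C\to\infty$. Replace each tuple by a tuple of subsets that maximizes $D$. These are still counterexamples, and now \emph{deleting elements cannot increase $D$}. We will find a subsequence on which the conclusion holds with bounded $C$, which is a contradiction. We may translate the $A_i$ by elements with sum zero, since this affects $C$ only by a bounded factor.

Write $v_i=|A_i|$, and assume that $v_1\leq\dots\leq v_k=N$. Put $\Pi=v_1\cdots v_{k-1}$. Let $r_i$ be the radius of the ball in $\R^n$ of volume $v_i$. For $i<k$, let $a_i$ be uniform in $A_i$ and let $x_i$ be uniform in $r_iB$, all independent. Then
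\[ D/\Pi=\Pb(a_1+\dots+a_{k-1}\in-A_k)-\Pb(|x_1+\dots+x_{k-1}|\leq r_k). \]
Since $D>0$, we have $r_k<r_1+\dots+r_{k-1}$.

Reducing $v_i$ by one reduces $F_n(v)$ by at least the value, at radius $r_i$, of the convolution of the other balls. By maximality, every element of $A_i$ lies in at least this many solutions. In particular, every element of $A_k$ lies in a solution. For $i<k$ and $a\in A_i$ we get
\begin{equation}\label{eq:EL}
\Pb\Bigl(\sum_{j<k}a_j\in-A_k\Bigm|a_i=a\Bigr)\geq\Pb\Bigl(\Bigl|\sum_{j<k}x_j\Bigr|\leq r_k\Bigm||x_i|=r_i\Bigr)\gg1.
\end{equation}
For the last bound, note that with probability $\gg1$ the sum of the other $x_j$ has length at most $r_k$ and makes an angle of at least $2\pi/3$ with $x_i$.

Along a subsequence, either $v_{k-2}\gg N$ or $v_{k-2}=o(N)$.

\subsection{The case of three large sets}

Suppose that $v_{k-2}\gg N$. If $X$ is not diffuse we are done, because $D\leq N^{k-1}$. So let $X$ be diffuse. We may assume that $v_i/N\to0$ for $i\leq l$ and $v_i/N\to w_i>0$ for $i>l$. Then $k'=k-l\geq3$, and $w=(w_{l+1},\dots,w_k)$ is admissible.

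Put $R=N^{1-k'}1_{A_{l+1}}*\dots*1_{A_k}$. By \eqref{eq:diffuse}, $R\leq F_n(w)+o(1)$ everywhere. Since $D>0$, and since convolutions of balls are continuous,
\[ \Ex R(-a_1-\dots-a_l)\geq\frac{F_n(v)}{v_1\cdots v_lN^{k'-1}}=F_n(w)-o(1). \]
Hence $R(-a_1-\dots-a_l)\to F_n(w)$ in probability. After translating, we may assume that $R(0)\to F_n(w)$.

Fix a small $\eta>0$. Lemma \ref{lem:conc} gives a set $Y$ with $|Y+Y|\ll_\eta N$ and $|A_i\setminus Y|\leq\eta N$ for $i>l$. Outside $k'Y$ we have $R\leq k\eta<F_n(w)/2$. So $a_1+\dots+a_l\in-k'Y$ with probability $1-o(1)$. Fixing all but one summand, we see that each $A_i$ with $i\leq l$ has all but $o(v_i)$ of its elements in one translate of $-k'Y$. Call these elements \emph{good}. For $i>l$, call the elements of $A_i\cap Y$ good.

Let $i<k$, and condition on $a_i=a$. The probability that some other $a_j$ with $j<k$ is not good is $O(\eta)+o(1)$. The probability that $-\sum_{j<k}a_j\in A_k\setminus Y$ is at most $\eta N/v_{k-2}=O(\eta)$. If $\eta$ is small enough, \eqref{eq:EL} shows that $a$ lies in a solution whose other entries are all good. Hence $A_i$ lies in a translate of $k^2(Y-Y)$. Every element of $A_k$ lies in a solution, so $A_k$ lies in a translate of $k^3(Y-Y)$.

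The Pl\"unnecke--Ruzsa inequalities now give $|X+X|\ll N$. Since $F_n(w)>F_{n+1}(w)$, Lemma \ref{lem:doubling} applies to $X$ with the tuple $A_{l+1},\dots,A_k$. This finishes the first case.

\subsection{The case of two large sets}

Now put $a=v_{k-2}$ and $\rho=(a/N)^{1/n}$, and suppose that $\rho\to0$. Translate so that $0\in A_i$ for $i\leq k-2$, and set
\[ U=A_{k-1},\qquad V=-A_k,\qquad y=a_1+\dots+a_{k-2},\qquad S=\sum_{i\leq k-2}(A_i-A_i). \]
The set $S$ is symmetric and contains $0$ and every value of $y$. From $r_k<r_{k-1}+k\rho r_k$ we get $|U|\leq|V|\leq(1+O(\rho))|U|$. We also get $F_n(v)\geq(1-O(\rho))\Pi$, so
\begin{equation}\label{eq:trivial}
D\ll\rho\Pi\leq a^{k-2+1/n}N^{1-1/n}.
\end{equation}

\emph{Step 1: almost periods.} For $i\leq k-2$, the middle term of \eqref{eq:EL} is $1-O(\rho)$. So the mean of $|(U+y)\triangle V|$, conditional on any value of $a_i$, is $O(\rho N)$. By the triangle inequality, $|(U+s)\triangle U|\ll\rho N$ for $s\in A_i-A_i$, and hence for $s\in S$. There is therefore an integer $\ell\asymp1/\rho$, divisible by $8$, such that
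\begin{equation}\label{eq:periods}
|(U+s)\cap U|\geq(1-j/2\ell)|U|\qquad(s\in jS).
\end{equation}
Summing over $s$ gives $|\ell S|\leq2|U|$. It also shows that every subset of $\ell S$ has a translate with at least half of its elements in $U$.

\emph{Step 2: growth.} We may assume that, for a small constant $c_0>0$,
\begin{equation}\label{eq:growth}
|jS'|\geq c_0j^na\quad\text{whenever }0\in S'\subset S,\ |S'|\geq a/2,\ 2\leq j\leq\ell.
\end{equation}
Indeed, suppose that this fails along a subsequence. By (T3), $S'$ lies in a progression $P$ of rank $r$ with $a/2\leq|P|\ll j^{-r}|jS'|<c_0j^{n-r}a$. For small $c_0$ this forces $r\leq d$. By (T2) applied to $jP$, the set $jS'$ lies in a proper progression of rank at most $d$ and size $O(|jS'|)$. A translate of it contains at least $|jS'|/2\geq a/4$ points of $U$. By \eqref{eq:trivial}, we are then done.

\emph{Step 3: isoperimetry.} There is a constant $c_1>0$ such that, for finite sets $T,W\subset G$ with $a/3\leq|W|\leq c_1N$,
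\begin{equation}\label{eq:iso}
\Ex|(T+y)\triangle W|\gg a^{1/n}|W|^{1-1/n}.
\end{equation}
We use the argument of Coulhon and Saloff-Coste \cite{CS}. Let $\beta$ be the left side. For independent uniform $t,t'\in A_{k-2}$, the triangle inequality gives $\Ex|(W+t-t')\triangle W|\leq2\beta$. Fixing a suitable $t'$ and using Markov's inequality, we find a set $S'$ as in \eqref{eq:growth} with $|(W+s)\triangle W|\leq4\beta$ for all $s\in S'$.

Choose $j\asymp(|W|/a)^{1/n}$ with $2\leq j\leq\ell$ and $|jS'|\geq2|W|$. Since $\sum_s|(W+s)\cap W|=|W|^2$, some $s\in jS'$ has $|(W+s)\cap W|\leq|W|/2$. Thus $|W|\leq|(W+s)\triangle W|\leq4j\beta$, which proves \eqref{eq:iso}.

\emph{Step 4: deleting a region.} If $T\subset U$, $W\subset V$ and $U\cap(W+S)\subset T$, then
\begin{equation}\label{eq:delete}
2\,\Ex|(T+y)\setminus V|\leq(1+O(\rho))|T|-|W|.
\end{equation}
To see this, let $q_s(x)$ be the probability that $x-x_1-\dots-x_{k-2}$ lies in the centered ball of volume $s$. Let $f(s,t)$ be the integral of $q_s$ over the centered ball of volume $t$. Thus $f(s,t)=F_n(v_1,\dots,v_{k-2},s,t)/(v_1\cdots v_{k-2})$. Let $\theta$ be the value of $q_{|U|}$ at radius $r_k$. Since $r_{k-1}\leq r_k<r_1+\dots+r_{k-1}$, we have $0<\theta\leq1/2$. Put
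\[ \psi(s)=\max_{t\geq0}\bigl(f(s,t)-\theta t\bigr). \]
For $s=|U|$ the maximum is attained at $t=|V|$, because $q_s$ is radially nonincreasing. Comparing with the volume $t$ of the support of $q_{|U|}$ gives $\psi(|U|)\geq(1-\theta-O(\rho\theta))|U|$.

The overlap of two balls grows as their centers approach each other. By scaling, $f(\lambda s,\lambda t)\geq\lambda f(s,t)$ for $\lambda\geq1$. So $\psi(s)/s$ is nondecreasing, and
\begin{align*}
f(|U|,|V|)-f(|U\setminus T|,|V\setminus W|)&\geq\psi(|U|)-\psi(|U\setminus T|)+\theta|W|\\
&\geq(1-\theta-O(\rho\theta))|T|+\theta|W|.
\end{align*}
Deleting $T$ and $-W$ reduces $E_k/(v_1\cdots v_{k-2})$ by exactly $\Ex|(T+y)\cap V|$. Maximality therefore gives
\[ 0\leq\Ex|(T+y)\setminus V|\leq\theta\bigl((1+O(\rho))|T|-|W|\bigr). \]
Since $0<\theta\leq1/2$, this proves \eqref{eq:delete}.

\emph{Step 5: a density estimate.} This step is modeled on the density estimates for minimizers of the perimeter. Fix $x\in U$. Put $W_j=V\cap(x+jS)$ and $g(j)=|W_j|$. Taking $T=\{x\}$ and $W=\emptyset$ in \eqref{eq:delete} gives $\Pb(x+y\in V)\geq1/3$. No value of $y$ has probability above $1/a$, so $g(1)\geq a/3$.

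For $j\geq1$, take $T=U\cap(x+jS)$ and $W=W_{j-1}$. Let $\beta=\Ex|(T+y)\triangle W_{j+1}|$. By \eqref{eq:delete},
\[ \beta=2\,\Ex|(T+y)\setminus V|+g(j+1)-|T|\leq g(j+1)-g(j-1)+O(\rho|T|). \]
Since $|T|\leq g(j+1)+\beta$, it follows that
\[ g(j+1)-g(j-1)\geq\beta/2-O(\rho g(j+1)). \]
Suppose that $g(j+1)\leq c_2N$, where $c_2$ is a small constant. By \eqref{eq:iso}, the right side is then $\gg a^{1/n}g(j+1)^{1-1/n}$. Hence $g(j+1)^{1/n}-g(j-1)^{1/n}\gg a^{1/n}$. Since $\ell^na\asymp N$, we conclude that $g(\ell/8)\gg N$ for every $x\in U$.

\emph{Step 6: conclusion.} By Step 5, a maximal disjoint family of sets $x+(\ell/8)S$ with $x\in U$ has $O(1)$ members. So $U$ is covered by $O(1)$ translates of $(\ell/4)S$. Also $V\subset U+S$, and $A_i\subset S$ for $i\leq k-2$. Hence $Y=X\cup(-U)\cup(\ell/2)S$ is covered by $O(1)$ translates of $(\ell/2)S$. By Step 1, $|Y+Y|\ll N$.

Fix a small $\eta>0$, and let $Z=\lfloor\eta\ell\rfloor S$ and $t=|Z|/|U|$. By \eqref{eq:growth}, $\eta^n\ll t\leq2$. By \eqref{eq:periods}, $E_3(Z,U,-U)\geq(1-\eta)t|U|^2$. On the other hand,
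\[ F_{n+1}(|Z|,|U|,|U|)\leq(1-ct^{1/(n+1)})\,t|U|^2 \]
for some $c=c(n)>0$. Since $t^{1/(n+1)}\gg\eta^{n/(n+1)}$, the difference is $\gg N^2$ once $\eta$ is a small enough constant. Lemma \ref{lem:doubling} completes the proof of Proposition \ref{prop:main}. \qed

\section{Proof of Theorem \ref{thm:energy}}

\subsection{Sets at the threshold are close to lattice ellipsoids}

\begin{lemma}\label{lem:prune}
Suppose that $e(A)\geq e_n$, and that $A'\subset A$ satisfies $|A\setminus A'|\leq e_n|A|/12$. Then $A''=A\cap(A'+A'-A')$ contains $A'$, and $e(A'')\geq e(A)$.
\end{lemma}

\begin{proof}
Let $N=|A|$ and $t=|A\setminus A''|$. An additive quadruple with an entry outside $A''$ has a second entry outside $A'$. There are at most $12t|A\setminus A'|N\leq e(A)tN^2$ such quadruples. So $A''$ has at least $e(A)N^2(N-t)\geq e(A)|A''|^3$ additive quadruples.
\end{proof}

We also use a theorem of Fournier \cite{Fo}, in the form given in \cite[Theorem 1.10]{ET}. Let $v\geq0$ be a finitely supported function on a countable abelian group, with $\sum v=N$. Then
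\begin{equation}\label{eq:young}
\sum_{h_1+h_2=h_3+h_4}\ \prod_iv(h_i)^{3/4}\leq N^3.
\end{equation}
If the sum is $(1-o(1))N^3$, then $\|v-N|\Sigma|^{-1}1_\Sigma\|_1=o(N)$ for some coset $\Sigma$ of a finite subgroup. This is uniform in the group.

\begin{proposition}\label{prop:structure}
Let $A$ be a diffuse sequence with $e(A)\geq e_n$. Along a subsequence there are lattice translates $\cL\subset\R^n$ of covering radius $o(1)$ and balanced sets $A^*\subset\cL\cap4B$ with
\[ \mu(A^*\triangle B)=o(1),\qquad|A^*|\gg|A|,\qquad e(A^*)\geq e(A). \]
Moreover, some affine map $\cL\to G$ sends $A^*$ injectively into $A$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:conc} to $(A,A,-A,-A)$, and then Lemma \ref{lem:prune}. This lets us assume that $|A+A|\ll N=|A|$. By (T1), we may further assume that $A$ lies in a centered box $P\subset\Z^r$ of size $O(N)$, with $r$ fixed and side lengths $L_1\geq\dots\geq L_r$. Since $A$ is diffuse, $r\geq n$ and $L_n\to\infty$.

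\emph{Passing to $\R^n$.} Let $R=1_A*1_A*1_{-A}*1_{-A}$. We claim that there are positive integers $q=o(L_n)$ with
\begin{equation}\label{eq:R}
R(qs)=R(0)-o(N^3)\qquad(s\in\{-1,0,1\}^n\times\{0\}^{r-n}).
\end{equation}
Expand $R$ in characters of $\prod\Z/10L_i\Z$. By Parseval's identity, the characters with $|\widehat{1_A}|\leq\eta N$ contribute $O(\eta^2N^3)$, and there are $O(\eta^{-2})$ others. By Dirichlet's theorem, there is $q=O_\eta(1)$ such that all these others are within $\eta$ of $1$ at every $qs$. Letting $\eta\to0$ slowly proves \eqref{eq:R}.

Let $\pi$ be the projection to the first $n$ coordinates. For $h\in(\Z/q\Z)^n\times\Z^{r-n}$, let $A_h$ be the part of $A$ in the class $h$, and put
\[ C_h=q^{-1}\pi(A_h)+[-\tfrac12,\tfrac12]^n,\qquad v(h)=\vol C_h=|A_h|. \]
The sum
\[ \sum_{h_1+h_2=h_3+h_4}E_4(C_{h_1},C_{h_2},-C_{h_3},-C_{h_4}) \]
is a weighted average of the values $R(qs)$ in \eqref{eq:R}. It is therefore at least $(e_n-o(1))N^3$.

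Compare this with \eqref{eq:holder} and \eqref{eq:young}. Fournier's theorem provides a coset $\Sigma$, and the deficits in \eqref{eq:holder} sum to $o(N^3)$. Put $\bar v=N/|\Sigma|$, and choose an additive quadruple in $\Sigma$ uniformly at random. With probability $1-o(1)$, the four sets $C_{h_i}$ satisfy the hypotheses of Theorem \ref{thm:CO} with volume $\bar v$. Fixing a typical $h_1$, we obtain a centered ellipsoid $\cE$ of volume $\bar v$ and points $c(h)$ such that
\begin{equation}\label{eq:close}
\vol\bigl(C_h\triangle(\cE+c(h))\bigr)=o(\bar v)
\end{equation}
for all but $o(|\Sigma|)$ of the $h\in\Sigma$. Let $T$ be a linear map with $T\cE=B$.

\emph{The centers agree.} The function $1_B*1_B*1_B*1_B$ attains its maximum only at $0$. Hence $T(c(h_1)+c(h_2)-c(h_3)-c(h_4))\to0$ in probability. Let $\varphi$ be the characteristic function of $Tc(h)$, for $h$ uniform in $\Sigma$. Since $h_1,h_2,h_3$ are independent and $h_4$ is uniform, $|\varphi|^2\varphi-\varphi\to0$ locally uniformly. As $\varphi$ is continuous and $\varphi(0)=1$, this forces $|\varphi|\to1$ locally uniformly. So $T(c(h_1)-c(h_2))\to0$ in probability, and in \eqref{eq:close} we may take $c(h)=c$ constant.

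\emph{The lattice.} The preimage of $\Sigma$ in $\Z^r$ is a coset of a lattice between $q\Z^n\times\{0\}$ and $\Z^n\times\{0\}$. Identify it with its image $\cL$ under $x\mapsto T(q^{-1}\pi(x)-c)$. The covolume of $\cL$ is $|\det T|/|\Sigma|=\vol(B)/N$.

All the $C_h$ lie in a box with sides $\asymp L_i/q$ for $i\leq n$. Its volume is $O(N/q^n)=O(\bar v)$. By \eqref{eq:close}, $\cE+c$ fills a positive proportion of this box. By Fubini's theorem it contains a segment of length $\gg L_i/q\to\infty$ in the $i$th coordinate direction, for each $i$. Thus $\|T\|\to0$, and $\cL$ has covering radius $o(1)$.

By \eqref{eq:close}, all but $o(N)$ points of $A$ now lie in $\cL\cap(1+o(1))B$. This set and $\cL\cap B$ both have $(1+o(1))N$ points. Apply Lemma \ref{lem:prune} with $A'=A\cap\cL\cap B$. We obtain $A^*\subset\cL\cap3B$ with $\mu(A^*\triangle B)=o(1)$ and $e(A^*)\geq e(A)$. The mass, barycenter and covariance of $A^*$ tend to those of $B$. So applying an affine map that tends to the identity makes $A^*$ balanced.
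\end{proof}

\subsection{Proof of the upper bound}

Suppose that Theorem \ref{thm:energy}(1) fails for a sequence of sets $A$ with $C\to\infty$. Since $e(A)\leq1$ and $\cR$ is positive and nondecreasing, the sequence is diffuse. Take $A^*$ and $\cL$ from Proposition \ref{prop:structure}, and let $\delta$ be the covering radius of $\cL$. By Proposition \ref{prop:local}, along a subsequence,
\[ e(A)-e_n\leq e(A^*)-e_n\ll\cR(\delta). \]

By \eqref{eq:basis}, $A^*$ lies in a proper progression with generators $g_i$, side lengths $\asymp1/|g_i|$, and size $\asymp|A^*|$. The longest $g_i$ has length $\asymp\delta$. Fixing its coefficient splits the progression into $\asymp1/\delta$ progressions of rank $d$, each of size $\asymp\delta|A^*|$. One of them contains $\gg\delta|A^*|$ points of $A^*$. Map it to $G$ and apply (T2). This gives a proper progression $Q$ of rank at most $d$ with $|Q|\ll\delta|A|\ll|Q\cap A|$. So the conclusion holds with bounded $C$, a contradiction. \qed

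\subsection{Proof of the lower bound}

Let $\delta$ be small. Choose $\cL$ of covering radius at most $\delta$ with $P_1(1)\geq\cR(\delta)/2\gg\delta^\gamma$. By \eqref{eq:P0}, the means of $P_1$ over $[1/2,1]$ and over $[1,2]$ are $o(\delta^\gamma)$. So the continuous function $P_1$ has a local maximum $u\in(1/2,2)$ with $P_1(u)\geq P_1(1)$.

The one-sided derivatives of $P_1$ at $u$ satisfy $P_0(u-)\geq0\geq P_0(u)$. Since $P_0$ only jumps upwards, $P_0(u)=0$. Dilate $\cL$ by $u^{-1/2}$, so that its covering radius is at most $2\delta$, and let $A=\cL\cap B$. Then $\mu(A)=\vol B$. In Lemma \ref{lem:expand} we have $H=0$ and $J\geq0$. Therefore $e(A)-e_n\gg\cR(\delta)$.

A progression of rank at most $d$ in $\cL$ lies in a hyperplane. The Voronoi cells of the points of $A$ on a hyperplane lie in $2B$ and in a slab of width $4\delta$. So there are $O(\delta|A|)$ such points. Identifying $\cL$ affinely with $\Z^n$ proves Theorem \ref{thm:energy}(2). \qed

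\end{document}
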